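# Multiscale scanning in unknown time series noise: Gaussian calibration at the Fisher information bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiscale tests are sharply optimal in Gaussian noise. We show that both their critical values and their optimality can be carried over to time series noise of unknown law, without assumptions on moments or densities. The tool is a randomized transformation of the data that uses only an upper bound on the β-mixing coefficients. Under the null hypothesis, its output is Gaussian white noise up to an explicit error in total variation. Under weak signals, it is close in relative entropy to white noise plus the signal, scaled by the square root of the Fisher information rate $\mathcal I$ of the noise. The resulting test has asymptotically exact size at every level. It detects a signal of height $\mu$ and length $l\ll n$ once $\mathcal I\mu^2l\ge(2+\epsilon)\log(n/l)$, which in regular models cannot be improved even if the noise law is known. The price of unknown dependence is a resolution limit. For mixing coefficients of order $j^{-a}$, signals much shorter than $n^{1/(a+1)}$ cannot be detected at any height, while much longer signals are detected at the oracle boundary.

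## 1 Introduction

Consider observations
$$Y_t=f(t)+\eta_t,\qquad t=1,\dots,n,$$
with a deterministic signal $f$ and stationary noise $\eta_t$. We test the hypothesis $\mathbb H_0$ that $f$ is constant. The prototypical alternative is a bump $f=\mu\mathbf 1_I$ on an unknown interval $I$ of unknown length $l$. For standard Gaussian white noise, Dümbgen and Spokoiny (2001) solved this problem with the statistic
$$T^{\rm DS}(Y)=\max_J\Big\{\frac{|\sum_{t\in J}Y_t|}{\sqrt{|J|}}-\sqrt{2\log\frac{en}{|J|}}\Big\},$$
where $J$ runs over all integer intervals. It attains the detection boundary $\mu^2l=2\log(n/l)$.

For other noise, Gaussian critical values are usually justified by omitting short intervals, at a cutoff that depends on the tails (Frick et al., 2014; Dette et al., 2020). Köhne and Mies (2025) avoid the cutoff by a multiplicative penalty and a theory of thresholded weak convergence, which Mies (2026) extends to Besov–Orlicz norms. Their test needs sub-Gaussian noise, and it is valid only at levels below a threshold determined by the unknown tails. In fact, they show that at any given level some iid sub-Gaussian noise forces a false rejection with probability tending to one. Their power guarantee, $\mu^2l\gg\log(en/l)$, gives the rate but not the constant.

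Sharp constants are available in more special settings. Rank and permutation scans (Rohde, 2008; Arias-Castro et al., 2018) treat independent noise, with scores fixed in advance. For Gaussian time series with known covariance and known $l$, Enikeeva et al. (2020) found the boundary $\mu^2l=2\sigma_\infty^2\log(n/l)$, where $\sigma^2_\infty$ is the long-run variance. They left open whether it changes when the covariance or the length is unknown.

We ask whether one test can be valid at every level, for all noise in a nonparametric class of time series, and still be as powerful as a test that knows the noise law.

To define the class, let $\beta(j)$ be the total variation distance between the law of $((\eta_t)_{t\le0},(\eta_t)_{t\ge j})$ and the product of its two marginals. Fix a nonincreasing sequence with $0\le\bar\beta(j)\le Aj^{-a}$ for some $a>1$. Let $\mathcal P$ be the set of laws of all strictly stationary real sequences with $\beta\le\bar\beta$. On this class, short signals cannot be detected.

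**Proposition 1.1.** *Consider tests whose size, maximized over $\mathcal P$, is at most $\alpha+o(1)$. Let $4l/n\le\bar\beta(l)$. Then, for any heights $\mu=\mu_n$ and any noise with $\beta\le\bar\beta/2$, the power averaged over the position of $I$ is at most $e\alpha+o(1)$.*

This applies even when the actual noise is iid Gaussian. For $\bar\beta(j)=Aj^{-a}$, it rules out all lengths $l\le(An/4)^{1/(a+1)}$.

Our main result is that, for this $\bar\beta$, there is no other obstruction. We construct a transformation $Y\mapsto Z$ such that
$$Z\approx\sqrt{\mathcal I}\,(f-\bar f)+\text{standard Gaussian white noise}.$$
The approximation holds in total variation under $\mathbb H_0$ (Theorem 2.2), and in relative entropy under weak signals (Theorem 2.3). Scanning $Z$ gives a test with the Gaussian critical values and the boundary
$$\mathcal I\mu^2l=2\log(n/l),$$
on all scales that exceed the resolution limit by an arbitrarily slowly diverging factor (Theorem 3.1). In regular models, this is the boundary for known noise (Theorem 3.2). The constant $\mathcal I$ can be larger than $1/\sigma_\infty^2$ by any factor. Short signals in iid noise are treated in Section 3.2, and nonstationary noise in Section 3.3.

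Several ingredients are classical. Replacing ranks by the order statistics of a fresh Gaussian sample is due to Bell and Doksum (1965). Learning a score function goes back to adaptive estimation (Stone, 1975; for parametric dynamics, Drost et al., 1997). Gaussian approximations of regression experiments are known for smooth signals and independent noise, either with known law (Grama and Nussbaum, 2002) or through block medians, which in general lose information (Cai and Zhou, 2009). Here the marginal law and the dynamics are both nonparametric. Moreover, the alternatives are discontinuous and not contiguous to the null hypothesis. All proofs are in the Appendix.

### Notation

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ for the $L^2$ norm of a random variable, and $\bar f$ for the average of $f$. The Gaussian law with mean vector $\theta$ and identity covariance is $\mathcal N_\theta$. Relative entropy is denoted by $\mathrm{KL}$, and total variation distance by $d_{\rm TV}$; in both, random variables stand for their laws. Dependence on $n$ is mostly suppressed.

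## 2 Asymptotic theory

A *window function* is a $C^2$ function $g:\mathbb R^d\to\mathbb R$, for some $d$, that is bounded together with its first and second derivatives. Put $Dg=\sum_i\partial_ig$ and $\dot g=\mathbb E\,Dg(\eta_1,\dots,\eta_d)$. Let $\sigma^2(g)$ be the long-run variance of the sequence $g(\eta_{t+1},\dots,\eta_{t+d})$.

**Definition 2.1.** The *information rate* of $P\in\mathcal P$ is
$$\mathcal I=\sup_g\frac{\dot g^2}{\sigma^2(g)}\in(0,\infty],$$
where the supremum is over all window functions and $0/0=0$.

This is a time series version of Huber's (1964) definition of Fisher information. The choice $g=\tanh$ shows that $\mathcal I>0$. If $\mathbb E|\eta_0|^p<\infty$ and $\sum_j\beta(j)^{1-2/p}<\infty$ for some $p>2$, then $g(x)=c\tanh(x/c)$ with $c\to\infty$ shows that $\mathcal I\ge1/\sigma_\infty^2$. For iid noise that is uniform or has an atom, $\mathcal I=\infty$.

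Call $g$ *normalized* if $|g|$, $\sum_i|\partial_ig|$ and $\sum_{i,j}|\partial_i\partial_jg|$ are bounded by one. Fix normalized functions $g_1,g_2,\dots$, where $g_j$ has at most $j$ arguments. We require that, for every $d$, their multiples approximate each function in $C_c^2(\mathbb R^d)$ uniformly, together with its gradient. Such a sequence exists by separability. Put
$$\mathcal G_k=\{\pm g_1,\dots,\pm g_k\},\qquad \iota(g)=\frac{\dot g}{\sqrt{\sigma^2(g)+k^{-2}}},\qquad \iota_k=\max_{g\in\mathcal G_k}\iota(g)\le k .$$
Since $\beta$ is summable, $\dot g$ and $\sigma^2(g)$ are continuous under bounded pointwise convergence of $g$ and its gradient. Hence $\iota_k^2\uparrow\mathcal I$ for every $P\in\mathcal P$.

The transformation has two integer parameters $b\ge k\ge4$. Put $m=kb$ and assume $n=Nm$, which costs fewer than $m$ observations. Split the sample into blocks $B_1,\dots,B_N$ of length $m$. Each block consists, in this order, of

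- a training piece $B_i'$ of length $b$,
- a gap of length $b$,
- a main piece $B_i''$ of length $M=m-3b$,
- a second gap of length $b$.

For an interval $J$, let $S^g_J(y)=|J|^{-1/2}\sum_t g(y_{t+1},\dots,y_{t+d})$, where the sum is over all windows contained in $J$. Let $\zeta_i,\xi_i,\xi_t'$ be independent standard Gaussian variables, independent of the data. The transformation has four steps.

1. Let $\hat D(g)$ be the average over $i$ of $Dg$, evaluated at the first $d$ observations in $B_i'$. Let $\hat\sigma^2(g)$ be the empirical variance of the $S^g_{B_i'}(Y)$. Choose $\hat g\in\mathcal G_k$ to maximize $\hat D(g)/\sqrt{\hat\sigma^2(g)+k^{-2}}$.
2. Compute $X_i=S^{\hat g}_{B_i''}(Y)+\zeta_i/k$ for $i=1,\dots,N$.
3. Put $Z_i^*=\xi_{(R_i)}$, where $R_i$ is the rank of $X_i$ and $\xi_{(1)}<\dots<\xi_{(N)}$ are the order statistics of the $\xi_i$.
4. For $t\in B_i$, put $Z_t=Z_i^*/\sqrt m+\xi_t'-m^{-1}\sum_{u\in B_i}\xi_u'$.

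We write $Z^{\tanh}$ for the output obtained with $\hat g=\tanh$.

**Theorem 2.2.** *Under $\mathbb H_0$, for all $n,b,k$ and every stationary noise,*
$$d_{\rm TV}(Z,\mathcal N_0)\le2N\beta(b).$$
*The same holds for $Z^{\tanh}$. In particular, $Z$ is exactly Gaussian white noise if $\beta(b)=0$.*

Applying the theorem to $Y-f_0$ and inverting tests gives confidence sets for $f$, and thus valid goodness-of-fit tests for any class of signals.

From now on we assume, for some fixed $\gamma<1/2$,
$$b,k\to\infty,\qquad \bar\beta(b)\le b/n,\qquad b\le n^\gamma,\qquad k\le(\log b)^{1/10}.\tag{T}$$
Such sequences exist, and they do not depend on $P$. The bound in Theorem 2.2 is then at most $2/k$.

Let $\omega_i$ be the oscillation of $f$ on $B_i$. For $1\le\mathcal E\le n^{1/5}$, let $\mathcal F(\mathcal E)$ be the set of signals with
$$\|f\|^2\le\mathcal E,\qquad m\sum_i\omega_i^2\le k^{-12}\mathcal E,\qquad m\|f\|_\infty^2\le k^{-4}\log b .$$
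These signals are small pointwise and nearly constant on most blocks. Their energy may diverge.

**Theorem 2.3.** *Under (T), there is a sequence $\varepsilon_n\to0$ with the following property. Let $P\in\mathcal P$, $1\le\mathcal E\le n^{1/5}$ and $f\in\mathcal F(\mathcal E)$, and put $H=\mathcal E+\iota_k^2\|f\|^2$. Then there is a law $Q$ on $\mathbb R^n$ such that*
$$d_{\rm TV}(Z,Q)\le\varepsilon_n,\qquad \mathrm{KL}\big(Q\,\big\|\,\mathcal N_{\iota_k(f-\bar f)}\big)\le\varepsilon_nH .$$
*The same holds for $Z^{\tanh}$, with $\iota(\tanh)$ in place of $\iota_k$.*

The inequalities of Talagrand and Pinsker give the following consequence.

**Corollary 2.4.** *In the setting of Theorem 2.3, there is a coupling such that*
$$Z=\iota_k(f-\bar f)+\xi+r,\qquad\xi\sim\mathcal N_0,\qquad\|r\|=o_P(\sqrt H).$$
*If $H=O(1)$, then $d_{\rm TV}(Z,\mathcal N_{\iota_k(f-\bar f)})\to0$.*

For fixed $P$ with $\mathcal I<\infty$, we may replace $\iota_k$ by $\sqrt{\mathcal I}$ in the corollary. For bounded energy, every test applied to $Z$ therefore has its Gaussian limiting power at noise variance $1/\mathcal I$. For diverging energy, every 1-Lipschitz statistic agrees with its Gaussian counterpart up to $o_P(\sqrt{\mathcal E})$. This covers all penalized maxima of standardized kernel averages.

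## 3 Statistical applications

### 3.1 Signal discovery

Let $q_{\alpha,n}$ be the $(1-\alpha)$-quantile of $T^{\rm DS}$ under $\mathcal N_0$. It is bounded above in $n$ (Dümbgen and Spokoiny, 2001, Theorem 2.1). We reject $\mathbb H_0$ if
$$T^{\rm DS}(Z)>q_{\alpha,n}\qquad\text{or}\qquad\max_J|J|^{-1/2}\Big|\sum_{t\in J}Z^{\tanh}_t\Big|>3\sqrt{\log n}.\tag{1}$$
The second criterion guards against large signals, to which a learned score need not respond. Put
$$h_n=2k^{13}\,b\,\frac{\log n}{\log b}.$$

**Theorem 3.1.** *Assume (T).*

*(i) Under $\mathbb H_0$, for every $\alpha\in(0,1)$ and $P\in\mathcal P$, the rejection probability of (1) differs from $\alpha$ by at most $2N\beta(b)+n^{-2}\le 2/k+n^{-2}$.*

*(ii) Fix $P\in\mathcal P$ and $0<c<\mathcal I$. The power of (1) tends to one against every sequence of bumps with*
$$h_n\le l\le n/2,\qquad\mu^2l\to\infty,\qquad c\,\mu^2l\ge2\log(n/l).$$

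The table compares the lengths covered by (ii), for suitable $b$ and slowly growing $k$, with those excluded by Proposition 1.1. In the first and last row, any prescribed cutoff of the stated order can be achieved.

| $\bar\beta(j)$ | Undetectable at any height | Covered by Theorem 3.1 |
|---|---|---|
| $Aj^{-a}$ | $l\le(An/4)^{1/(a+1)}$ | $l\ge h_n\gg n^{1/(a+1)}$ |
| $Ar^j$, $0<r<1$ | $l\le c'\log n$ | $l\ge\log^2n$ |
| $0$ | – | $l\ge h_n\gg\log n$ |

For Gaussian noise in $\mathcal P$ and $l\ge h_n$, this answers the question of Enikeeva et al. (2020). Their boundary is attained without knowledge of the covariance or the length.

We next show that the constant $\mathcal I$ is optimal. Write $\boldsymbol\eta_t=(\eta_t,\eta_{t-1},\dots)$. Suppose that, for every $(x_1,x_2,\dots)$, the function $x_0\mapsto\exp\lambda(x_0,x_1,\dots)$ is a probability density, and that it is the conditional density of $\eta_t$ given $\boldsymbol\eta_{t-1}=(x_1,x_2,\dots)$. Let $\lambda$ be $C^2$ in every finite set of coordinates, with partial derivatives $\lambda_i$ and $\lambda_{ij}$. Define the score $\Lambda_t=-\sum_{j\ge0}\lambda_j(\boldsymbol\eta_t)$.

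We call the noise *regular* if the following conditions hold for some $C$, some $r<1$, all $i,j\ge0$ and all small $\delta>0$.

- **(R1)** $\mathbb E[\lambda_j(\boldsymbol\eta_0)\mid\boldsymbol\eta_{-1}]=0$ and $\mathbb E\lambda_{ij}(\boldsymbol\eta_0)=-\mathbb E\lambda_i(\boldsymbol\eta_0)\lambda_j(\boldsymbol\eta_0)$.
- **(R2)** $\mathbb E|\lambda_{ij}(\boldsymbol\eta_0)|\le Cr^{i+j}$ and $\mathbb E\sup_h|\lambda_{ij}(\boldsymbol\eta_0+h)-\lambda_{ij}(\boldsymbol\eta_0)|\le C\delta r^{i+j}$, where $h$ runs over finitely supported sequences with $\|h\|_\infty\le\delta$.
- **(R3)** $\|\Lambda_0-\mathbb E[\Lambda_0\mid\eta_0,\dots,\eta_{-j}]\|_2\le Cr^j$.

**Theorem 3.2.** *Let $P\in\mathcal P$ be regular. Then $\mathcal I=\mathbb E\Lambda_0^2$. Suppose that $\log n\ll l\ll n$ and, for some $\epsilon>0$,*
$$\mathcal I\mu^2l\le(2-\epsilon)\log(n/l).$$
*Then every test, even one that depends on $P$, $\mu$ and $l$, has power at most its size plus $o(1)$ at some position of $I$.*

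For example, take a causal invertible ARMA process with Student $t_\nu$ innovations, $\nu>2$. It is geometrically mixing (Mokkadem, 1988), and $\lambda(x)=\log p_\nu(\sum_ja_jx_j)$ with geometrically decaying $a_j$. It is regular because the first three derivatives of $\log p_\nu$ are bounded. Here
$$\mathcal I\sigma_\infty^2=\frac{\nu(\nu+1)}{(\nu-2)(\nu+3)}.$$
For $\nu=3$, our test needs half the energy $\mu^2l$ required by the Gaussian boundary. The gain is unbounded as $\nu\downarrow2$.

### 3.2 Short signals in independent noise

For iid noise, the lengths below $h_n$ can be covered by a simple rank scan. Let $\hat p_J(x)$ and $\hat p(x)$ be the fractions of observations exceeding $x$ in $J$ and in the whole sample. Let $\mathrm{kl}$ be the relative entropy between Bernoulli laws.

**Proposition 3.3.** *Reject if $|J|\,\mathrm{kl}(\hat p_J(x),\hat p(x))>4\log n$ for some $J$ and $x$. For iid noise, this test has size at most $2/n$. For iid sub-Gaussian noise, it is consistent if $5\le l\le n^{1/10}$ and $\mu^2l\gg\log n$.*

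Adding this criterion to (1) gives asymptotic size $\alpha$ for all iid noise. For $5\le l\le n/2$, the combined test is consistent whenever the conditions of Köhne and Mies (2025) hold.

### 3.3 Nonstationary noise

Let $\eta_{t,n}$ be an array whose mixing coefficients, maximized over the split point, are bounded by $\bar\beta$. We assume local stationarity in the form used by Dahlhaus et al. (2019). There are stationary sequences $\eta^{(u)}$, $u\in[0,1]$, with laws in $\mathcal P$, such that
$$\|\eta_{t,n}-\eta_t^{(u)}\|_2\le L\,(|t/n-u|+1/n).$$
Split the sample into segments of length $w\asymp n^\nu$, where $0<\nu<1/2$. For simplicity, let $m$ divide $w$ and $w$ divide $n$. Transform each segment separately, concatenate the outputs, and apply (1).

**Theorem 3.4.** *Assume (T) and $b\le w^\gamma$. Under $\mathbb H_0$, the rejection probability tends to $\alpha$, for every $\alpha\in(0,1)$. The test is consistent against bumps with $h_n\le l\ll w$ and $\min I/n\to u_0$, provided that $c\,\mu^2l\ge2\log(n/l)$ for some $0<c<\mathcal I(\eta^{(u_0)})$.*

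The tuning conditions can be met if $a>3$. The test thus adapts to the information rate at the position of the signal.

## 4 Finite sample accuracy and limitations

The size bound $2N\beta(b)+n^{-2}$ holds for every $n$ and every choice of $b$, $k$ and the functions $g_j$. The power results are asymptotic, with a slowly growing $k$, and we have not studied them numerically.

Several questions remain open. Under geometric mixing, the resolution limit is located only between $\log n$ and $\log^2n$. The oracle lower bound is proved only for regular stationary noise. Theorem 3.4 does not cover long signals or abrupt changes of the noise law. Finally, β-mixing is not implied by the physical dependence conditions of Köhne and Mies (2025).

## A Proofs

The letter $C$ denotes constants that may change from line to line. In the proof of Theorem 2.3, they depend only on $A$, $a$ and $\gamma$. We write $\delta_n$ for any bound of the form $Cb^{-\kappa}$ with $\kappa>0$; such bounds absorb powers of $k$ and $\log b$. Throughout, $n$ is large, so that $N\ge n^{1/2}$. We use five standard facts.

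- **(F1)** For $r$ intervals separated by gaps of length at least $b$, the joint law of the noise on them is within total variation $(r-1)\beta(b)$ of the product law. This follows from the definition of $\beta$ by induction.
- **(F2)** The quadratic Wasserstein distance satisfies $W_2^2(Q,\mathcal N_\theta)\le2\,\mathrm{KL}(Q\|\mathcal N_\theta)$ (Talagrand, 1996).
- **(F3)** If $\mathbb E_Pe^{uh}\le e^{u^2\tau^2/2}$ for all $u\in\mathbb R$, then $|\mathbb E_Qh|\le\tau\sqrt{2\,\mathrm{KL}(Q\|P)}$. This follows from the variational formula for relative entropy.
- **(F4)** The increasing rearrangement $\xi^\uparrow$ of $N$ iid standard Gaussians satisfies $\mathbb E\|\xi^\uparrow-\mathbb E\xi^\uparrow\|^2\le C\log\log N$. Indeed, the left side is at most $N$ times the expected squared $W_2$ distance between the empirical and the true law, and that distance is $O(\log\log N/N)$ (Bobkov and Ledoux, 2019, Chapter 6).
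- **(F5)** For a uniform permutation $\pi$ of $\{1,\dots,N\}$ and functions $h_i\ge0$, we have $\mathbb E\prod_ih_i(\pi(i))\le\prod_i\big(N^{-1}\sum_jh_i(j)^2\big)^{1/2}$ (Carlen et al., 2006).

### Proof of Proposition 1.1

Let $(U_s)_{s\in\mathbb Z}$ be iid Bernoulli$(1/n)$ variables, independent of $\eta$. Put $W_t=\mu\sum_sU_s\mathbf 1(s<t\le s+l)$. The past $(W_t)_{t\le0}$ and the future $(W_t)_{t\ge j}$ share $(l-j)_+$ of the variables $U_s$. Replacing these by independent copies shows that $\beta_W(j)\le2(l-j)_+/n\le\bar\beta(j)/2$. Mixing coefficients are subadditive for independent processes, so the law of $\eta+W$ lies in $\mathcal P$.

The hypothesis implies $l=o(n)$. Fix $s\in\{0,\dots,n-l\}$. With probability $n^{-1}(1-1/n)^{n+l-2}$, the variable $U_s$ is the only nonzero one that affects the sample. On this event, the data are $\eta$ plus a bump on $(s,s+l]$. Summing over $s$, the size under $\eta+W$ is at least $e^{-1}+o(1)$ times the average power. ∎

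### Proof of Theorem 2.2

By (F1), we may take the $2N$ pieces to be independent, at a cost of $2N\beta(b)$. Given the training pieces, the $X_i$ are then iid with a continuous law. Their ranks form a uniform permutation independent of $\xi$, so $Z^*\sim\mathcal N_0$. Step 4 maps $\mathcal N_0$ on $\mathbb R^N$ to $\mathcal N_0$ on $\mathbb R^n$. ∎

### Proof of Theorem 2.3

Let $g$ be normalized, with $d\le k$ arguments. For $h\ge d$, the lag-$h$ autocovariances of $g(\eta_{t+1},\dots,\eta_{t+d})$ and of $Dg(\eta_{t+1},\dots,\eta_{t+d})$ are at most $2\beta(h-d+1)$ in modulus. Hence any sum of $r$ distinct translates has variance at most $Ckr$. For the same reason, with $\kappa=\min(1,a-1)/2$,
$$\sigma^2(g)\le Ck,\qquad|\operatorname{Var}S_J^g(\eta)-\sigma^2(g)|\le Ck^2|J|^{-\kappa}.\tag{2}$$

For a main piece $J$, put $S=S_J^g(\eta)$ and
$$v^2=\sigma^2(g)+k^{-2},\qquad s=\frac1{kv},\qquad X^0=\frac{S-\mathbb ES}{v}+s\zeta ,$$
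where $\zeta$ is an independent standard Gaussian variable. Note that $1\le s^{-2}\le Ck^3$. Let $F$ and $p$ be the distribution function and density of $X^0$. Put $\psi=-p'/p$ and $\Psi=\Phi^{-1}\circ F$.

**Lemma A.1.** *There is $\kappa_0>0$ such that, with $x_n=\sqrt{\kappa_0\log b}$,*
$$\sup_{|x|\le x_n}\big(|\psi'(x)-1|+|\Psi'(x)-1|\big)\le\delta_n,\qquad\mathbb P(|X^0|>x_n/2)\le\delta_n .$$
*Moreover, $\psi'\le s^{-2}$ everywhere, and $\mathbb Ee^{u\psi(X^0)}\le e^{u^2/(2s^2)}$ for all $u\in\mathbb R$.*

*Proof.* Choose $\tau>0$ with $a(1/2-2\tau)>1/2+\tau$. Divide the summands of $S$ into runs of length $r_1=\lfloor M^{1/2-\tau}\rfloor$, separated by runs of length $r_2=\lfloor M^{1/2-2\tau}\rfloor$. We make three approximations.

1. Drop the short runs and the remainder. Their normalized sum has variance at most $Ck(r_2/r_1+r_1/M)$.
2. Make the long runs independent. By (F1), this costs at most $(M/r_1)\beta(r_2-k)$.
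3. Apply Lindeberg's replacement argument. The third absolute moments of the centered, normalized runs sum to at most $Ckr_1/\sqrt M$.

All three errors are of order $\delta_n$, and (2) identifies the variance. Hence, for $G\sim\mathcal N(0,1)$ and any $h\in C^3$,
$$|\mathbb Eh(S-\mathbb ES)-\mathbb Eh(\sigma(g)G)|\le\delta_n\max_{0\le j\le3}\|h^{(j)}\|_\infty .$$
Apply this to $h(y)=\Phi(k(vx-y))$ and to its first three derivatives in $x$. For some $\kappa_0>0$, we obtain $\|F^{(j)}-\Phi^{(j)}\|_\infty\le Cb^{-\kappa_0}$ for $0\le j\le3$.

On $|x|\le x_n$, the Gaussian density and both Gaussian tails are at least $b^{-\kappa_0/2}/(Cx_n)$. Uniformly on this range, we thus have
$$p=\Phi'(1+O(\delta_n)),\quad p'/p=-x+O(\delta_n),\quad p''/p=x^2-1+O(\delta_n),\quad\Psi(x)=x+O(\delta_n).$$
The first two claims follow, since $\psi'=(p'/p)^2-p''/p$ and $\Psi'=p/\Phi'(\Psi)$.

Finally, Gaussian convolution gives $\psi(x)=\mathbb E[\zeta\mid X^0=x]/s$ and $\psi'(x)=\{1-\operatorname{Var}(\zeta\mid X^0=x)\}/s^2$. The last two claims follow, using Jensen's inequality. ∎

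We turn to the theorem. By (F1), we take all pieces to be independent, at a cost of $2/k$. Let $f_i$ be the average of $f$ on $B_i$, and let $f_i^*$ be the maximum of $|f|$ on $B_i$. For $f\in\mathcal F(\mathcal E)$,
$$\|f\|_\infty\le\delta_n,\qquad m\sum_i(f_i^*)^2\le2\|f\|^2+2m\sum_i\omega_i^2\le4\mathcal E .\tag{3}$$

**Step 1: The selected function is nearly optimal.** Without signal, $\hat D(g)-\dot g$ has $L^2$ norm at most $N^{-1/2}$. Also $|S^g_{B_i'}|\le\sqrt b$, so (2) gives
$$\mathbb E|\hat\sigma^2(g)-\sigma^2(g)|\le C\sqrt{bk/N}+\delta_n\le\delta_n,$$
because $b/N\le kb^{2-1/\gamma}$.

Adding the signal changes $\hat D(g)$ by at most $\|f\|_\infty$. It changes $S^g_{B_i'}$ by at most $\sqrt b f_i^*$. By (3), it therefore changes $\hat\sigma(g)$ by at most $2\sqrt{\mathcal E/N}\le\delta_n$.

Markov's inequality and a union bound over $\mathcal G_k$ show that, with probability at least $1-\delta_n$,
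$$\iota_k-\delta_n\le\iota(\hat g)\le\iota_k .\tag{4}$$
We condition on training data satisfying (4), and write $g=\hat g$ and $\iota=\iota(g)$. It suffices to bound the relative entropy of the conditional law of $Z$. We can then take $Q$ to be the mixture of these laws, by convexity. For $Z^{\tanh}$, this step is not needed.

**Step 2: Linearization.** Put
$$\theta_i=\iota\sqrt M(f_i-\bar f),\qquad\rho_i=\frac{S^g_{B_i''}(\eta+f)-S^g_{B_i''}(\eta)}{v}-\iota\sqrt Mf_i .$$
After a common increasing affine map, which does not change the ranks,
$$X_i=X_i^0+\rho_i+\theta_i .$$
The pairs $(X_i^0,\rho_i)$ are independent, and each $X_i^0$ has density $p$. Moreover, $\sum_i\theta_i=0$ and $\|\theta\|^2\le\iota^2\|f\|^2\le H$.

Since $1/v\le k$ and $|\iota|\le k$, we have the deterministic bound $|\theta_i|+|\rho_i|\le u_i:=3k\sqrt m(f_i^*+|\bar f|)$. By the definition of $\mathcal F(\mathcal E)$ and (3),
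$$\max_iu_i\le6k^{-1}\sqrt{\log b}\le x_n/2,\qquad\sum_iu_i^2\le Ck^2\mathcal E .\tag{5}$$

Replacing $f$ by the constant $f_i$ changes $S^g_{B_i''}$ by at most $\sqrt m\,\omega_i$. By Taylor's formula, $S^g_{B_i''}(\eta+f_i)-S^g_{B_i''}(\eta)$ differs from $f_iS^{Dg}_{B_i''}(\eta)$ by at most $\sqrt mf_i^2$. Finally, $\|S^{Dg}_{B_i''}(\eta)-\sqrt M\dot g\|_2\le Ck$. Together these give $\|\rho_i\|_2\le k\sqrt m\,\omega_i+\delta_n\sqrt m|f_i|$, and hence
$$\sum_i\|\rho_i\|_2^2\le Ck^{-10}\mathcal E .\tag{6}$$

**Step 3: Normal scores with known $F$.** Put $V_i=\Psi(X_i)$. We repeatedly use the identity
$$\mathrm{KL}(V\|\mathcal N_\theta)=\mathrm{KL}(V\|\mathcal N_0)-\mathbb E\langle\theta,V\rangle+\tfrac12\|\theta\|^2,\tag{7}$$
which holds for any random vector with $\mathrm{KL}(V\|\mathcal N_0)<\infty$.

Consider one coordinate, drop the index $i$, and put $U=X^0+\rho$. Given the noise piece, $U$ and $X^0$ are Gaussian with variance $s^2$, and their means differ by $\rho$. Thus $\mathrm{KL}(U\|X^0)\le\|\rho\|_2^2/(2s^2)$. Since $\Psi(X^0)$ is standard Gaussian, (F3) and Lemma A.1 give
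$$|\mathbb E\psi(U)|\le\|\rho\|_2/s^2,\qquad|\mathbb E\Psi(U)|\le\|\rho\|_2/s .$$

Outside an event of probability $\delta_n$, the segment from $U$ to $U+\theta$ lies in $[-x_n,x_n]$, by (5). Taylor's formula and the bounds on $\psi'$ yield
$$\begin{aligned}\mathrm{KL}(V\|\mathcal N_0)&=\mathrm{KL}(U+\theta\,\|\,X^0)=\mathrm{KL}(U\|X^0)+\mathbb E[\log p(U)-\log p(U+\theta)]\\&\le\frac{\|\rho\|_2^2}{2s^2}+\frac{|\theta|\,\|\rho\|_2}{s^2}+\frac{1+\delta_n}{2}\,\theta^2 .\end{aligned}$$
The function $\Psi$ is increasing, and $\Psi'\ge1-\delta_n$ on $[-x_n,x_n]$. Hence
$$\theta\,\mathbb EV=\theta\,\mathbb E\Psi(U)+\mathbb E\,\theta\{\Psi(U+\theta)-\Psi(U)\}\ge-\frac{|\theta|\,\|\rho\|_2}{s}+(1-\delta_n)\theta^2 .$$

Insert both bounds into (7) and sum over the independent coordinates. By (6) and the Cauchy–Schwarz inequality,
$$\mathrm{KL}(V\|\mathcal N_\theta)\le\delta_n\|\theta\|^2+Ck^3\sum_i\big(|\theta_i|\,\|\rho_i\|_2+\|\rho_i\|_2^2\big)\le Ck^{-2}H .\tag{8}$$

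**Step 4: Passing to ranks.** The vectors $V$ and $X$ have the same ranks. Therefore $Z^*$ arises from $V$ by a Markov kernel that preserves $\mathcal N_0$, and $\mathrm{KL}(Z^*\|\mathcal N_0)\le\mathrm{KL}(V\|\mathcal N_0)$. Applying (7) to both vectors gives
$$\mathrm{KL}(Z^*\|\mathcal N_\theta)\le\mathrm{KL}(V\|\mathcal N_\theta)+\mathbb EW,\qquad W=\langle\theta,V-Z^*\rangle .\tag{9}$$
We show that $\mathbb EW=o(H)$ uniformly. Note that $V_i-Z_i^*=\Delta_{R_i}$, where $\Delta=V^\uparrow-\xi^\uparrow$.

*Case 1: $\mathcal E\le(\log\log N)^2$.* Let $\mathbb E_0$ denote expectation when $V\sim\mathcal N_0$. In that case $R$ is uniform and independent of $\Delta$. Since $\sum_i\theta_i=0$, the variance formula for sums over a random permutation and (F4) give
$$\mathbb E_0W^2\le\frac{\|\theta\|^2\,\mathbb E_0\|\Delta\|^2}{N-1}\le\frac{Ck^2\mathcal E\log\log N}{N}.$$
Conditioning on the noise pieces as in Step 3, and using (5), we find
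$$1+\chi^2(V\|\mathcal N_0)\le\exp\Big(\sum_iu_i^2/s^2\Big)\le\exp(Ck^5\mathcal E)=N^{o(1)},$$
because $k^5\le(\log n)^{1/2}$. The Cauchy–Schwarz inequality gives $|\mathbb EW|\le N^{-1/2+o(1)}$.

*Case 2: $\mathcal E>(\log\log N)^2$.* Let $\bar{\mathcal N}$ be the average of the laws $\mathcal N_{\theta\circ\pi}$ over all permutations $\pi$. We use (F5), the equality $\sum_j\theta_j=0$, and the inequality $e^x\le1+x+x^2e^{|x|}/2$. They give
$$\begin{aligned}\mathrm{KL}(\bar{\mathcal N}\|\mathcal N_0)&\le\log\big(1+\chi^2(\bar{\mathcal N}\|\mathcal N_0)\big)=\log\mathbb E_\pi e^{\langle\theta,\theta\circ\pi\rangle}\\&\le\frac12\sum_i\log\Big(\frac1N\sum_je^{2\theta_i\theta_j}\Big)\le\frac{\|\theta\|^4e^{2\|\theta\|_\infty^2}}N .\end{aligned}$$
This tends to zero, since $\|\theta\|^4\le k^4n^{2/5}$, $N\ge n^{1/2}$, and $e^{2\|\theta\|_\infty^2}=n^{o(1)}$ by (5).

The function $x\mapsto\|x^\uparrow-\mathbb E\xi^\uparrow\|$ is 1-Lipschitz and permutation invariant. In particular, it has the same distribution under $\mathcal N_\theta$ and $\bar{\mathcal N}$. Apply (F2) twice, and then (F4) and (8):
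$$(\mathbb E\|\Delta\|^2)^{1/2}\le\sqrt{2\,\mathrm{KL}(V\|\mathcal N_\theta)}+\sqrt{2\,\mathrm{KL}(\bar{\mathcal N}\|\mathcal N_0)}+C\sqrt{\log\log N}=o(\sqrt H).$$
Hence $|\mathbb EW|\le\|\theta\|\,\mathbb E\|\Delta\|=o(H)$.

In both cases, (8) and (9) give $\mathrm{KL}(Z^*\|\mathcal N_\theta)=o(H)$.

**Step 5: Filling in the blocks.** The last step of the transformation maps $\mathcal N_\theta$ to $\mathcal N_\vartheta$, where $\vartheta(t)=\theta_i/\sqrt m$ for $t\in B_i$. Thus $\mathrm{KL}(Z\|\mathcal N_\vartheta)=o(H)$.

Let $\vartheta^*=\iota_k(f-\bar f)$. By (4) and $1-\sqrt{M/m}\le3/k$,
$$\|\vartheta-\vartheta^*\|\le\Big(\delta_n+\frac{3\iota_k}k\Big)\|f\|+\iota_k\Big(m\sum_i\omega_i^2\Big)^{1/2}\le\frac{C\sqrt H}k .$$
By (F2), $\|\mathbb EZ-\vartheta\|^2\le2\,\mathrm{KL}(Z\|\mathcal N_\vartheta)$. Together with (7), this gives
$$\mathrm{KL}(Z\|\mathcal N_{\vartheta^*})\le2\,\mathrm{KL}(Z\|\mathcal N_\vartheta)+\|\vartheta-\vartheta^*\|^2=o(H).$$
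All bounds are uniform in $P$, $\mathcal E$ and $f$. ∎

### Proof of Theorem 3.1

(i) With independent pieces, both $Z$ and $Z^{\tanh}$ have law $\mathcal N_0$. The first criterion in (1) then has probability $\alpha$, and the second has probability at most $n^2\cdot n^{-9/2}$. Now apply (F1).

(ii) By passing to subsequences, it suffices to treat two cases.

Suppose first that $\mathcal E:=\mu^2l\le k\log n$. Since $l\ge h_n$, we have $m\mu^2\le k^{-11}\log b$ and $m\sum_i\omega_i^2\le2m\mu^2\le k^{-12}\mathcal E$. Thus $f\in\mathcal F(\mathcal E)$. As $\iota_k$ is bounded away from zero and $\mu^2l\to\infty$, Corollary 2.4 gives
$$l^{-1/2}\Big|\sum_{t\in I}Z_t\Big|\ge\big(1-l/n-o_P(1)\big)\,\iota_k|\mu|\sqrt l .$$
If $l/n\to0$, the right side exceeds $\sqrt{2\log(en/l)}+q_{\alpha,n}$ with probability tending to one, because $\lim\iota_k^2>c$. If $l/n$ is bounded away from zero, the same is true because $\mu^2l\to\infty$.

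Suppose next that $\mu^2l>k\log n$. Let $\mu>0$; the other sign is symmetric. Let $J$ be the union of the blocks that meet $I$, so that $|J|\le l+2m$.

Increasing $\mu$ can only increase the $X_i$ computed with $\tanh$ in these blocks, and it leaves the other $X_i$ unchanged. Hence $\sum_{t\in J}Z_t^{\tanh}$ is nondecreasing in $\mu$, for fixed noise and randomization. We may therefore assume $\mu^2l=k\log n$.

The argument of the first case, applied to $Z^{\tanh}$, now shows that $|J|^{-1/2}\sum_{t\in J}Z^{\tanh}_t\ge c'\sqrt{k\log n}$ with probability tending to one, for some $c'>0$. So the second criterion in (1) is met. ∎

### Proof of Theorem 3.2

Put $\mathcal J=\mathbb E\Lambda_0^2$. By (R1) and (R2), $\|\lambda_j(\boldsymbol\eta_0)\|_2\le Cr^j$. The $\Lambda_t$ are stationary ergodic martingale differences.

**Identification of $\mathcal I$.** Put $\Lambda^{(d)}=-\sum_{t=1}^d\sum_{j<t}\lambda_j(\boldsymbol\eta_t)$, so that $\|\Lambda^{(d)}-\sum_{t=1}^d\Lambda_t\|_2\le C$. Integrate by parts in the conditional density of $(\eta_1,\dots,\eta_d)$ given $\boldsymbol\eta_0$. This gives
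$$\dot g=\mathbb E\big[g(\eta_1,\dots,\eta_d)\,\Lambda^{(d)}\big]\tag{10}$$
for compactly supported $g$, and for all window functions by a cutoff.

Apply (10) to the sum of all translates of a fixed $g$ within $\{1,\dots,d\}$. Using $\mathbb E\Lambda^{(d)}=0$ and the Cauchy–Schwarz inequality, and letting $d\to\infty$, we obtain $\dot g^2\le\sigma^2(g)\mathcal J$. Hence $0<\mathcal I\le\mathcal J$.

For the converse, put $U_d=d^{-1/2}\mathbb E[\Lambda^{(d)}\mid\eta_1,\dots,\eta_d]$. By (R3), $\|U_d-d^{-1/2}\sum_{t=1}^d\Lambda_t\|_2\to0$. So $U_d$ is bounded in $L^2$, and it converges weakly to $U\sim\mathcal N(0,\mathcal J)$ by the martingale central limit theorem.

Let $[x]$ denote $x$ clipped to $[-\tau,\tau]$. Choose $\varphi_d\in C_c^2(\mathbb R^d)$ with $|\varphi_d|\le\tau$ and $\|\varphi_d(\eta_1,\dots,\eta_d)-[U_d]\|_2\le1/d$. By (10), $\dot\varphi_d/\sqrt d\to\mathbb E\,U[U]$.

To bound $\sigma^2(\varphi_d)$, split the translates of $\varphi_d$ into residue classes modulo $d'=d+\lceil\sqrt d\rceil$. Within a class, the windows are separated by at least $\sqrt d$. Minkowski's inequality therefore gives
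$$\sigma^2(\varphi_d)\le d'\Big(\mathbb E\varphi_d^2+4\tau^2\sum_{j\ge\sqrt d}\beta(j)\Big)=d\,\big(\mathbb E[U]^2+o(1)\big).$$
Thus $\mathcal I\ge(\mathbb E\,U[U])^2/\mathbb E[U]^2$. The right side tends to $\mathcal J$ as $\tau\to\infty$.

**The lower bound.** We mix over disjoint positions, as in Dümbgen and Spokoiny (2001), and use martingales in place of independence. The assumptions imply $\mu\to0$. We allow the test to see $\boldsymbol\eta_0$ as well.

Put $K=\lfloor n/(2l)\rfloor$. For $j\le K$, let $P_j$ be the law of the data with a bump $f$ on $I_j=((2j-2)l,(2j-1)l]$, and let $P_0$ be the null law. Write $\mathbf f_t=(f(t),f(t-1),\dots)$. Under $P_j$, the log-ratio of the transition densities at time $t$ is $D_t=\lambda(\boldsymbol\eta_t)-\lambda(\boldsymbol\eta_t+\mathbf f_t)$. By (R2),
$$D_t=-\sum_if(t-i)\lambda_i(\boldsymbol\eta_t)-\frac12\sum_{i,i'}f(t-i)f(t-i')\lambda_{ii'}(\boldsymbol\eta_t)+\epsilon_t,\qquad\mathbb E|\epsilon_t|\le C|\mu|^3w_t^2,\tag{11}$$
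where $w_t=\sum_ir^i\mathbf 1(t-i\in I_j)$. Note that $\sum_tw_t^2\le Cl$.

Let $P_j'$ follow $P_j$ up to time $2jl$, and the null transitions afterwards. By (11) and (R1),
$$\mathrm{KL}(P_j\|P_j')=\sum_{t>2jl}\mathbb ED_t\le C\mu^2r^{2l}\to0 .$$
So we may work with $P_j'$. Put $L_j=dP_j'/dP_0$. Under $P_j'$, the variable $\log L_j$ is distributed as the sum of the $D_t$ over $(2j-2)l<t\le2jl$, and this law does not depend on $j$.

In that sum, the linear terms of (11) are martingale differences with total variance $O(\mu^2l)$. The remainders contribute $o_P(\mu^2l)$. Up to an $L^1$ error of order $\mu^2$, the quadratic terms sum to $-\frac12\mu^2\sum_{t\in I_j}\sum_{i,i'}\lambda_{ii'}(\boldsymbol\eta_t)$. By the ergodic theorem and (R1), this equals $\frac12\mu^2l(\mathcal I+o_P(1))$. Consequently,
$$\log L_j\le(1-\epsilon/2+o_P(1))\log K\qquad\text{under }P_j' .$$

Put $\tau=K^{1-\epsilon/4}$ and $\tilde L_j=L_j\mathbf 1(L_j\le\tau)$, so that $\mathbb E_0\tilde L_j^2\le\tau$. Under $P_0$, the $L_j-1$ are martingale differences. Centering $\tilde L_j$ and $L_j-\tilde L_j$ at their conditional means gives
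$$\mathbb E_0\Big|\frac1K\sum_jL_j-1\Big|\le\sqrt{\tau/K}+2\max_jP_j'(L_j>\tau)\longrightarrow0 .$$
Hence the power, averaged over $j$, exceeds the size by at most $o(1)$. ∎

### Proof of Proposition 3.3

Under the null hypothesis, and given the order statistics, each count is hypergeometric. By Hoeffding (1963), each of the at most $n^3$ distinct criteria has probability at most $2n^{-4}$. This proves the size bound.

For the power, let $\mu>0$ without loss of generality, and pass to subsequences.

Suppose that $\mu$ is bounded. Cover an interval of noise probability at least $1/2$ by $O(1/\mu)$ intervals of length $\mu$. This gives a point $x$ with $\mathbb P(x-\mu<\eta_0\le x)\ge c\mu$, for some $c>0$. Since $l^{-1/2}=o(\mu)$, we have $\hat p_I(x)-\hat p(x)\ge c\mu/2$ with probability tending to one. Pinsker's inequality then gives $l\cdot\mathrm{kl}\ge c^2\mu^2l/2\gg\log n$.

Suppose that $\mu\to\infty$, and take $x=\mu/2$. Then $\hat p_I(x)\to1$ in probability, and $\hat p(x)=O_P(e^{-c\mu^2}+n^{-0.9})$ for some $c>0$. The inequality $\mathrm{kl}(u,v)\ge u\log(1/v)-\log2$ gives
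$$l\cdot\mathrm{kl}\ge(1-o_P(1))\min(c\mu^2l,\,0.9\,l\log n).$$
This exceeds $4\log n$ with probability tending to one, because $l\ge5$. ∎

### Proof of Theorem 3.4

Fact (F1) does not require stationarity, so we may again take all pieces to be independent. Couple each piece, independently of the others, with the corresponding piece of $\eta^{(u)}$, where $un$ is the left endpoint of its segment. For any signal and any normalized $g$ with $d\le k$, the two versions of $S_J^g$ differ in $L^2$ by at most $2Lk\sqrt{|J|}\,w/n$.

Condition on the training pieces. Because of the added variables $\zeta_i/k$, the relative entropy between the two versions of $(X_i)_{i\le N}$ is at most
$$N\cdot\frac{k^2}2\Big(\frac{2Lk\sqrt m\,w}n\Big)^2=\frac{2L^2k^4w^2}n\longrightarrow0 .$$
We may thus replace all main pieces by their stationary versions. Under $\mathbb H_0$, the outputs of the segments are then independent and standard Gaussian, as in Theorem 2.2. This proves the claim on the size.

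A bump meets at most two segments. In each of them, the coupling changes $\hat D(g)$ and $\hat\sigma(g)$ by at most $2Lk\sqrt b\,w/n\le\delta_n$ in $L^2$. So (4) still holds with probability tending to one. Theorem 2.3 and Corollary 2.4 therefore apply to each of these segments, with $w$ in place of $n$ and with the noise $\eta^{(u)}$.

The finite-dimensional laws of $\eta^{(u)}$ converge to those of $\eta^{(u_0)}$ as $u\to u_0$. Hence $\dot g$ and $\sigma^2(g)$ converge for every fixed $g$. It follows that $\liminf\iota_k^2\ge\mathcal I(\eta^{(u_0)})>c$ in both segments, and that $\iota(\tanh)$ stays bounded away from zero.

Suppose that $\mathcal E=\mu^2l\le k\log n$, and let $\mu>0$. If a segment contains $l'$ points of $I$, it contributes
$$\big(1-o_P(1)\big)\,\iota_k\,\mu\,l'/\sqrt l-o_P(\sqrt{\mathcal E})$$
to $l^{-1/2}\sum_{t\in I}Z_t$; here we use $l\ll w$. Adding the two contributions shows that $T^{\rm DS}(Z)\to\infty$ in probability. For larger $\mu$, the monotonicity argument in the proof of Theorem 3.1 applies within each segment. ∎
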